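\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Real-rootedness and strict interlacing of non-integer
Hadamard powers in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

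\begin{document}
\maketitle

\begin{abstract}
We prove that if $\sum_k a_kx^k$ has nonnegative coefficients and only real
zeros, then so does $\sum_k a_k^px^k$ for every real $p\ge8100$, whatever the
degree. This replaces the threshold of Wang and Zhang, which grows with the
degree, by an absolute constant. We also prove that every real power
$p\ge8101$ preserves strict interlacing and Hurwitz stability, and that no
exponent $p\ne1$ in $(0,2)$ preserves real-rootedness or stability in all
degrees. The method is to write the Hadamard power by means of an analytic
function of the Euler operator and to exclude multiple zeros by a residue
calculation.
\end{abstract}

\section{Introduction}

Let $f(x)=\sum_{k}a_kx^k$ be a polynomial with nonnegative coefficients. For
real $p>0$, its $p$th \emph{Hadamard power} is
\[
f^{[p]}(x)=\sum_{k}a_k^p\,x^k .
\]
A theorem of Mal\'o~\cite{Malo} from 1895 implies that if $f$ is real-rooted,
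then so is $f^{[p]}$ for every positive integer $p$. A real polynomial is
\emph{Hurwitz stable} if all its zeros have negative real part. Garloff and
Wagner~\cite{GW} proved that coefficientwise products, and hence positive
integer powers, preserve this property too. These arguments multiply by one
factor at a time and give nothing for non-integer exponents.

Both statements were once expected to hold for all real $p\ge1$. For stability
this was asserted by Gregor and Ti\v{s}er~\cite{GT} and refuted by Bia{\l}as and
Bia{\l}as-Cie\.z~\cite{BB}. Bia{\l}as, Bia{\l}as-Cie\.z, and Kudra~\cite{BBK}
then showed that the assertion is true in degrees at most five and false in
higher degrees. For real-rootedness, Wang and Zhang~\cite{WZ} confirmed the
conjecture in degree three and gave a counterexample in degree four. They also
showed that for each degree $n$ there is a threshold $P_n$ beyond which all
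exponents work. Such a threshold follows from Newton's inequalities and
Hutchinson's criterion~\cite{Hutchinson}, which apply once
$p\ge\log2/\log(1+2/n)$. This bound is linear in $n$.

The problem left by these works is whether the threshold must grow with the
degree. Call $p>0$ \emph{admissible} if $f^{[p]}$ is real-rooted for every
real-rooted $f$ with nonnegative coefficients, of any degree. As far as we
know, no admissible exponent other than the integers has been found. There was
some reason to doubt that one exists: real-rooted polynomials with nonnegative
coefficients correspond to finitely supported P\'olya frequency sequences, and
Belton, Guillot, Khare, and Putinar~\cite{BGKP} showed that the class of all
P\'olya frequency sequences has essentially no nonlinear entrywise preservers.
We solve the problem by showing that all large real exponents are admissible.

\begin{theorem}\label{thm:main}
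Let $p\ge8100$ be a real number, and let $f$ be a real-rooted polynomial with
nonnegative coefficients. Then $f^{[p]}$ is real-rooted, and its nonzero zeros
are simple.
\end{theorem}

Our setup resembles that in the work of Xie and Zhang~\cite{XZ} on
$Z$-polynomials of sparse paving matroids. They write their polynomials as
$N(\vartheta)H$, where $\vartheta=x\,\mathrm d/\mathrm dx$ is the Euler operator
and $H$ is real-rooted, and they obtain the zeros from properties of the
interpolating function $N(y)$ by means of partial fractions and residues. Here
$f^{[p]}=N(\vartheta)^{p-1}f$, where $N(y)$ is an entire function with the values
$N(k)=a_k$. The multiplier is no longer a polynomial, so we need a different way
to control it. Near a given negative point there are two cases, according to the
variance of an associated sum of Bernoulli variables. If the variance is small,
one term dominates. If it is large, $N(y)$ has no zeros in a wide disc, and we
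can sum the residues of $N(y)^p/\sin\pi y$. In neither case can $f^{[p]}$ have a
multiple zero, and a deformation argument finishes the proof.

Our second result concerns pairs of polynomials. The notation $f\prec g$ for
strict interlacing is fixed in Section~\ref{sec:criteria}.

\begin{theorem}\label{thm:interlacing}
Suppose that $p-1$ is admissible, as is the case for every real $p\ge8101$.

(i) If $f$ and $g$ have positive coefficients and $f\prec g$, then
$f^{[p]}\prec g^{[p]}$.

(ii) If $h$ is Hurwitz stable with positive coefficients, then $h^{[p]}$ is
Hurwitz stable.
\end{theorem}

For this theorem we use an idea of~\cite{XZ}, namely to compare two
polynomials by writing them as images of one real-rooted polynomial under two
Euler operators and applying the Hermite--Kakeya--Obreschkoff theorem. We apply
it to a Hadamard power and its derivative along the segment from $f$ to $g$.

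In the other direction, no threshold smaller than $2$ is possible.

\begin{theorem}\label{thm:small}
Let $0<p<2$ and $p\ne1$. Then $\sum_k\binom nk^px^k$ has nonreal zeros for all
sufficiently large $n$. Moreover, some Hurwitz stable polynomial with positive
coefficients has a $p$th Hadamard power that is not Hurwitz stable.
\end{theorem}

Since Theorem~\ref{thm:main} is uniform in the degree, it passes to entire
functions.

\begin{corollary}\label{cor:entire}
Let $\sum_ka_kx^k$ be a nonzero locally uniform limit of real-rooted polynomials
with nonnegative coefficients, and let $p\ge8100$. Then $\sum_ka_k^px^k$ is also
such a limit. In particular, Le Roy's function
$E_p(x)=\sum_{k\ge0}x^k/(k!)^p$ has only negative real zeros.
\end{corollary}

We have not optimized the constant $8100$, and we do not decide which
non-integer exponents between $2$ and $8100$ are admissible.

Section~\ref{sec:prelim} introduces $N(y)$, reduces Theorem~\ref{thm:main} to a
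statement at the single point $x=-1$, and records the classical theorems that we
use. Section~\ref{sec:real} contains the proofs of Theorem~\ref{thm:main},
Corollary~\ref{cor:entire}, and the first assertion of Theorem~\ref{thm:small}.
Interlacing and stability are treated in Section~\ref{sec:interlacing}.

\section{The Euler operator, multiplier sequences, and interlacing}
\label{sec:prelim}

Nonzero constants are regarded as real-rooted. For a function $A$ defined on the
nonnegative integers, $A(\vartheta)$ is the operator $x^k\mapsto A(k)x^k$.

\subsection{Hadamard powers and the Euler operator}

We call $f$ \emph{normalized} if
\begin{equation}\label{eq:normalized}
f(x)=\sum_{k=0}^na_kx^k=\prod_{j=1}^n(1-q_j+q_jx),
\qquad n\ge1,\quad 0<q_j<1 .
\end{equation}
Thus $f$ has only negative zeros and $f(1)=1$. Put $a_k=0$ for integers $k$
outside $[0,n]$. Then $a_k$ is the probability that $X=X_1+\dots+X_n$ equals $k$,
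where the $X_j$ are independent Bernoulli variables with means $q_j$; see
Pitman~\cite{Pitman} for this classical point of view. The mean and variance of
$X$ are
\[
\mu=\sum_{j=1}^nq_j,\qquad \sigma^2=\sum_{j=1}^nq_j(1-q_j).
\]
By Newton's inequalities, the sequence $(a_k)$ is log-concave.

Define an entire function by the partial fraction expansion
\begin{equation}\label{eq:N}
N(y)=\frac{\sin\pi y}{\pi}\sum_{k=0}^n\frac{(-1)^ka_k}{y-k}
=\frac1{2\pi}\int_{-\pi}^{\pi}f(e^{\ii\theta})e^{-\ii y\theta}\dd\theta .
\end{equation}
It is real on $\R$, and $N(k)=a_k$ for all $k\in\Z$. For a real polynomial
$\ell(y)$ of degree at most one, set
\begin{equation}\label{eq:S}
S_\ell(f)=\bigl(\ell(\vartheta)f^{[p]}\bigr)(-1)
=\sum_{k=0}^n(-1)^k\ell(k)N(k)^p .
\end{equation}
The point $-1$ is a multiple zero of $f^{[p]}$ exactly when $S_\ell(f)=0$ for
all such $\ell$.

\begin{lemma}\label{lem:reduction}
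Fix $p>0$. Suppose that for every normalized $f$ there is an $\ell$ with
$S_\ell(f)\ne0$. Then, for every real-rooted $f$ with nonnegative coefficients,
$f^{[p]}$ is real-rooted and its nonzero zeros are simple.
\end{lemma}

\begin{proof}
After removing a constant and a power of $x$, we may assume that
$f(x)=\prod_{j=1}^n(1+c_jx)$ with $n\ge1$ and $c=(c_j)\in(0,\infty)^n$. Then
$f^{[p]}$ has degree $n$ and no zero in $[0,\infty)$. For $r>0$, the polynomial
$f(rx)/f(r)$ is normalized, and its $p$th Hadamard power is a positive multiple of
$f^{[p]}(r^px)$. By hypothesis, $-r^p$ is not a multiple zero of $f^{[p]}$. Hence
all real zeros of $f^{[p]}$ are simple.

Simple real zeros and nonreal zeros both persist under small real perturbations.
The number of real zeros of $f^{[p]}$ is therefore locally constant in $c$, and
hence constant on $(0,\infty)^n$. Take $c_j=R^{-j}$ and let $R\to\infty$. The
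coefficient of $x^j$ in $f$ is asymptotic to $R^{-j(j+1)/2}$. At
$x=-R^{p(k+1/2)}$, the $j$th term of $f^{[p]}$ thus has modulus asymptotic to
$R^{p(k^2-(j-k)^2)/2}$. For large $R$ the $k$th term dominates, and the sign of
$f^{[p]}$ is $(-1)^k$. Letting $k=0,\dots,n$ gives $n$ real zeros.
\end{proof}

\subsection{Multiplier sequences}

For polynomials $H=\sum_kH_kx^k$ and $F=\sum_kF_kx^k$, write
$H*F=\sum_kH_kF_kx^k$. Equivalently, $H*F=A(\vartheta)H$, where $A(k)=F_k$.
Mal\'o's theorem says that the coefficients of a real-rooted polynomial with
nonnegative coefficients form a multiplier sequence.

\begin{theorem}[\cite{Malo}; see also \cite{CC}]\label{thm:Malo}
Let $H$ be real-rooted with nonnegative coefficients, and let $F\in\R[x]$ be
real-rooted. Then $H*F$ is real-rooted or identically zero.
\end{theorem}

Since $f^{[p+p']}=f^{[p]}*f^{[p']}$, a sum of admissible exponents is admissible.

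\subsection{Interlacing criteria}\label{sec:criteria}

Let $f$ and $g$ be real-rooted, with $\deg g\ge1$ and
$\deg g-\deg f\in\{0,1\}$. List the zeros of $f$ as
$\alpha_1\ge\alpha_2\ge\cdots$ and those of $g$ as $\beta_1\ge\beta_2\ge\cdots$,
with multiplicities. We write $f\preccurlyeq g$ if
\[
\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots,
\]
and $f\prec g$ if all these inequalities are strict. We need one direction of
the Hermite--Kakeya--Obreschkoff theorem, and the Hermite--Biehler theorem.

\begin{theorem}[{\cite[Theorem~6.3.8]{RS}}]\label{thm:HKO}
If $f,g\in\R[x]$ and $f\prec g$, then every nonzero real linear combination of
$f$ and $g$ is real-rooted.
\end{theorem}

\begin{theorem}[{\cite[Chapter~XV]{Gantmacher}}]\label{thm:HB}
Let $h(x)=g(x^2)+xf(x^2)$ have positive coefficients and degree at least two.
Then $h$ is Hurwitz stable if and only if $f$ and $g$ are real-rooted and
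$f\prec g$.
\end{theorem}

\section{Real-rootedness of Hadamard powers}\label{sec:real}

In the first three subsections, $f$ is normalized. We verify the hypothesis of
Lemma~\ref{lem:reduction}, first for $\sigma^2\le p/4$ and then for
$\sigma^2\ge p/4$. In the second case the sum \eqref{eq:S} may be exponentially
smaller than its largest term, which is why we need $N(y)$ at complex arguments.

\subsection{The case of small variance}

Put $\rho_k=a_{k-1}/a_k$ for $1\le k\le n$, and put $\rho_0=0$ and
$\rho_{n+1}=\infty$. These ratios are nondecreasing in $k$. The next lemma is a
form of Newton's inequality in which the variance takes the place of the degree.
The pairing in its proof is the one behind Br\"and\'en's expansion of
$a_k^2-a_{k-1}a_{k+1}$ in~\cite{Branden}.

\begin{lemma}\label{lem:Newton}
Let $1\le k\le n-1$ and $\lambda\ge1$. If $\rho_k\ge\lambda^{-1}$ and
$\rho_{k+1}\le\lambda$, then
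\[
\rho_{k+1}\ge\Bigl(1+\frac1{\lambda\sigma^2}\Bigr)\rho_k .
\]
\end{lemma}

\begin{proof}
Let $X'=\sum_jX_j'$ be an independent copy of $X$, and condition on the vector
$(X_j+X_j')_{j}$. If its entries add up to $2k$, then an even number $2M$ of them
are equal to $1$. The $2^{2M}$ ways of assigning these ones to $X$ or $X'$ are
equally likely. Of these, $\binom{2M}M$ give $X=X'=k$, and
$\binom{2M}{M+1}=\frac M{M+1}\binom{2M}M$ give $(X,X')=(k+1,k-1)$. Since
$t/(t+1)$ is concave,
\[
\frac{\rho_k}{\rho_{k+1}}=\frac{a_{k-1}a_{k+1}}{a_k^2}
=\mathbb E\Bigl[\frac M{M+1}\Bigm|X=X'=k\Bigr]\le\frac V{V+1},
\]
where $V=\mathbb E[M\mid X=X'=k]$. It remains to show that $V\le\lambda\sigma^2$.

On the event $X=X'=k$, the number $M$ counts the indices $j$ with $X_j=1$ and
$X_j'=0$. Let $a^{(j)}_k$ be the probability that $X-X_j=k$, and put
$r_j=a^{(j)}_{k-1}/a^{(j)}_k$. Since $a_k=q_ja^{(j)}_{k-1}+(1-q_j)a^{(j)}_k$, we have
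\[
V=\sum_{j=1}^nq_j(1-q_j)\frac{a^{(j)}_{k-1}a^{(j)}_k}{a_k^2}
=\sum_{j=1}^nq_j(1-q_j)\frac{r_j}{(1-q_j+q_jr_j)^2}.
\]
The same recursion and the log-concavity of $(a^{(j)}_k)_k$ give
$\rho_k\le r_j\le\rho_{k+1}$. The last fraction is at most
$\max(r_j,r_j^{-1})\le\lambda$, as required.
\end{proof}

We now use a dominant-term argument in the manner of Hutchinson~\cite{Hutchinson}.

\begin{proposition}\label{prop:small}
If $p\ge16$ and $\sigma^2\le p/4$, then $S_\ell(f)\ne0$ for some $\ell$.
\end{proposition}

\begin{proof}
Put $\lambda=16^{1/p}$. From $\lambda-1\le\lambda\log\lambda$ we get
\[
\lambda(\lambda-1)\sigma^2\le\lambda^2\log2\le\sqrt2\log2<1 .
\]
Thus, whenever Lemma~\ref{lem:Newton} applies with this $\lambda$, it gives
$\rho_{k+1}>\lambda\rho_k$.

Let $a_m$ be a largest coefficient. Reversing the coefficients of $f$ changes
neither $\sigma^2$ nor the assertion, so we may assume that $a_{m-1}\le a_{m+1}$.
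Then $m<n$ and $\rho_{m+1}\ge1$. We claim that
\begin{equation}\label{eq:ratios}
\rho_m\le\lambda^{-1/2},\qquad \rho_{m+2}\ge\lambda .
\end{equation}
If $\rho_m>\lambda^{-1/2}$, then $m\ge1$, and $\rho_m\rho_{m+1}\le1$ gives
$\rho_{m+1}<\lambda^{1/2}$. The lemma with $k=m$ yields
$\rho_{m+1}>\lambda\rho_m>\lambda^{1/2}$, a contradiction. If $\rho_{m+2}<\lambda$,
then $m+1\le n-1$, and the lemma with $k=m+1$ yields
$\rho_{m+2}>\lambda\rho_{m+1}\ge\lambda$, again a contradiction.

By \eqref{eq:ratios} and the monotonicity of the ratios,
$a_{m-j}^p\le4^{-j}a_m^p$ and $a_{m+1+j}^p\le16^{-j}a_m^p$ for $j\ge1$. Choose
$\ell(y)=(-1)^m(m+1-y)$, which removes the term $k=m+1$. Then
\[
\frac{S_\ell(f)}{a_m^p}\ge1-\sum_{j\ge1}\frac{j+1}{4^j}-\sum_{j\ge1}\frac j{16^j}
=1-\frac79-\frac{16}{225}>0.\qedhere
\]
\end{proof}

\subsection{The interpolating function
\texorpdfstring{$N(y)$}{N(y)}}

When the variance is large, $-\log N(y)$ is nearly quadratic in a disc whose
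radius is proportional to $\sigma^2$. The proof is the saddle-point proof of the
local limit theorem, carried out for complex $y$.

\begin{proposition}\label{prop:N}
Suppose that $\sigma\ge45$. Then $N(y)$ has no zero in the disc
$|y-\mu|\le\sigma^2/200$. On this disc there is a holomorphic branch
$W=-\log N$, real at real points, such that
\begin{equation}\label{eq:W}
|\sigma^2W''(y)-1|\le\frac1{10}.
\end{equation}
Moreover, $W'(y_0)=0$ for some real $y_0$ with $|y_0-\mu|\le\sigma^2/1000$.
\end{proposition}

\begin{proof}
Put $\varphi(u)=f(e^u)e^{-\mu u}$. For $|u|\le1/4$ we have $\varphi=e^K$, where
\[
K(u)=\sum_{j}\log(1-q_j+q_je^u)-\mu u,\qquad K(0)=K'(0)=0 .
\]
Here $K''(u)=\sum_jq_j(1-q_j)B_j(u)^{-2}$ with
$B_j(u)=(1-q_j)e^{-u/2}+q_je^{u/2}$. Since $|B_j(u)-1|\le e^{|u|/2}-1$, we have
$|B_j(u)^{-2}-1|\le(2-e^{|u|/2})^{-2}-1$. The right side is convex in $|u|$,
vanishes at $0$, and is less than $1/3$ at $|u|=1/4$. Hence
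\begin{equation}\label{eq:K}
|K''(u)-\sigma^2|\le\tfrac43\sigma^2|u|\qquad(|u|\le\tfrac14).
\end{equation}
Also, $|1-q+qe^{\ii\theta}|^2=1-2q(1-q)(1-\cos\theta)$ gives
\begin{equation}\label{eq:phi}
|\varphi(\ii\theta)|\le e^{-\sigma^2(1-\cos\theta)}\qquad(\theta\in\R).
\end{equation}

Fix $w=y-\mu$ with $|w|\le0.005\,\sigma^2$. By \eqref{eq:K}, the map
$u\mapsto u-(K'(u)-w)/\sigma^2$ is a contraction of the disc $|u|\le0.006$ into
itself. Its fixed point $u_0$ satisfies $K'(u_0)=w$. Put $\kappa=K(u_0)-wu_0$, so
that $|\kappa|\le10^{-4}\sigma^2$. With $s=-\ii\sigma(u-u_0)$, define
\[
M_j=\frac{\sigma}{\ii\sqrt{2\pi}}\int_{-\ii\pi}^{\ii\pi}
s^j\,\varphi(u)e^{-wu-\kappa}\dd u\qquad(j=0,1,2).
\]
Differentiation of \eqref{eq:N} under the integral sign shows that
\begin{equation}\label{eq:moments}
N(y)=\frac{e^\kappa M_0}{\sqrt{2\pi}\,\sigma},\qquad
-\frac{N'}{N}=u_0+\frac{\ii M_1}{\sigma M_0},\qquad
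-\sigma^2\Bigl(\frac{N'}{N}\Bigr)'=\frac{M_2}{M_0}-\frac{M_1^2}{M_0^2},
\end{equation}
the last two identities being valid when $M_0\ne0$.

The integrands are entire. With $\eta=0.24$, we integrate along the polygon
\[
-\ii\pi,\quad-\ii\eta,\quad u_0-\ii\eta,\quad u_0+\ii\eta,\quad\ii\eta,\quad\ii\pi .
\]

\smallskip\noindent\emph{The four outer sides.}
On the two sides lying on the imaginary axis, \eqref{eq:phi} gives
$|\varphi|\le e^{-0.0286\sigma^2}$, while $|wu|\le0.0158\,\sigma^2$. On the two
short sides we have $|u|\le1/4$ and $|K'|\le\sigma^2/3$. There $K(u)$ differs from
$K(\pm\ii\eta)$ by at most $0.002\,\sigma^2$, and $|wu|\le0.002\,\sigma^2$.
On all four sides, therefore,
$|\varphi(u)e^{-wu-\kappa}|\le e^{-0.012\sigma^2}$. Their total length is less than
$2\pi$, and $|s|\le3.2\,\sigma$ on them. Their contribution to each $M_j$ has
modulus at most
\[
26\,\sigma^3e^{-0.012\sigma^2}<10^{-4}\qquad(\sigma\ge45).
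\]

\smallskip\noindent\emph{The central side.}
Here $u=u_0+\ii s/\sigma$ with $s$ real and $|s|\le\eta\sigma$. By Taylor's formula,
\[
K(u)-wu-\kappa=-\frac{s^2}{\sigma^2}\int_0^1(1-t)K''(u_0+\ii ts/\sigma)\dd t
=-\frac{s^2}2+\delta(s).
\]
By \eqref{eq:K}, $|\delta(s)|\le\frac23|u_0|s^2+\frac2{9\sigma}|s|^3$. This is at
most $0.004s^2+0.005|s|^3$, and also at most $s^2/16$. Consequently,
\[
\bigl|e^{-s^2/2+\delta(s)}-e^{-s^2/2}\bigr|
\le(0.004s^2+0.005|s|^3)\,e^{-7s^2/16}.
\]
The integrals $I_k=(2\pi)^{-1/2}\int_\R|s|^ke^{-7s^2/16}\dd s$ satisfy
\[
I_2\le1.23,\qquad I_3\le2.09,\qquad I_4\le4.2,\qquad I_5\le9.6 .
\]
The standard Gaussian moments of orders $0,1,2$ are $1,0,1$, and the range
$|s|>\eta\sigma\ge10.8$ contributes less than $10^{-6}$ to each. The remaining error
in the $j$th moment is at most $0.004I_{j+2}+0.005I_{j+3}$.

\smallskip
Adding these estimates gives
\[
|M_0-1|\le0.016,\qquad|M_1|\le0.03,\qquad|M_2-1|\le0.066 .
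\]
Thus $N(y)\ne0$ in the disc. For $y=\mu$ we have $u_0=\kappa=0$, so the real number
$N(\mu)$ is positive, and $W$ can be chosen real on the real diameter. By
\eqref{eq:moments},
\[
|\sigma^2W''(y)-1|\le\frac{0.082}{0.984}+\Bigl(\frac{0.03}{0.984}\Bigr)^2<\frac1{10},
\qquad
|W'(\mu)|\le\frac{0.03}{0.984\cdot45}<0.0007 .
\]
Since $W''\ge0.9/\sigma^2$ on the real diameter, $W'$ vanishes at a real point
within distance $\sigma^2/1000$ of $\mu$.
\end{proof}

\subsection{Residues of
\texorpdfstring{$N(y)^p/\sin\pi y$}{N(y)\^{}p/sin(pi y)}}

We evaluate \eqref{eq:S} by Lindel\"of's classical method of summation by
residues. The two real coefficients of $\ell$ allow us to prescribe its value at a
complex saddle point, and we use this freedom to make the main term positive.

\begin{proposition}\label{prop:residue}
Let $(b_k)_{k\in\Z}$ be a finitely supported, nonnegative, log-concave sequence with
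no internal zeros. Let $v\ge1/4$ and $y_0\in\R$. Suppose that $U$ is holomorphic
near the disc $D=\{y:|y-y_0|\le20v\}$ and real on $D\cap\R$, and that
\[
U(y_0)=U'(y_0)=0,\qquad|vU''-1|\le\tfrac1{10}\ \text{ on }D,\qquad
b_k=e^{-U(k)}\ \text{ for }k\in D\cap\Z .
\]
Then $\sum_k(-1)^k\ell(k)b_k>0$ for some real polynomial $\ell$ of degree at most one.
\end{proposition}

\begin{proof}
For $y$ and $y+t$ in $D$, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
\Bigl|U(y+t)-U(y)-U'(y)t-\frac{t^2}{2v}\Bigr|\le\frac{|t|^2}{20v}.
\end{equation}

\smallskip\noindent\emph{The saddle point.}
The derivative of the map $y\mapsto y-v(U'(y)-\ii\pi)$ has modulus at most $1/10$,
and the map sends $y_0$ to $y_0+\ii\pi v$. It therefore contracts the disc
$|y-y_0|\le3.5v$ into itself. The fixed point $y_*$ satisfies
\[
U'(y_*)=\ii\pi,\qquad|y_*-y_0-\ii\pi v|\le0.35v .
\]
Put $h=\Im y_*$, so that $2.79v\le h\le3.5v$, and put
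$\Xi=\exp(-U(y_*)+\ii\pi y_*)$. By \eqref{eq:Taylor} at $y_0$, we have
$\Re U(y_*)\le-h^2/(2v)+0.68v$. Hence
\begin{equation}\label{eq:Xi}
\log|\Xi|\ge\frac{h^2}{2v}-\pi h-0.68v\ge-\frac{\pi^2}2v-0.68v\ge-6v .
\end{equation}
Since $y_*$ is not real, there is a real polynomial $\ell$ of degree at most one
with $\ell(y_*)=|\Xi|/\Xi$. Taking imaginary parts shows that its slope has modulus
at most $1/h$. It follows that $|\ell|\le1+23.5v/h\le10$ on $D$.

\smallskip\noindent\emph{The contour.}
Choose $\xi_\pm\in\frac12+\Z$ with $12v\le\pm(\xi_\pm-y_0)\le12v+1\le16v$. The
rectangle $Q$ given by $\xi_-\le\Re y\le\xi_+$ and $|\Im y|\le h$ lies in $D$, and
\[
\sum_{\xi_-<k<\xi_+}(-1)^k\ell(k)b_k
=\frac1{2\ii}\oint_{\partial Q}\frac{\ell(y)e^{-U(y)}}{\sin\pi y}\dd y .
\]
The two horizontal sides together contribute $2\Re J$, where
\[
J=\int_{\xi_-+\ii h}^{\xi_++\ii h}
\frac{\ell(y)\,e^{-U(y)+\ii\pi y}}{1-e^{2\pi\ii y}}\dd y .
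\]

\smallskip\noindent\emph{The vertical sides and the tails.}
On the vertical sides, $|\sin\pi y|\ge1$, and \eqref{eq:Taylor} gives
\[
\Re U(y)\ge\frac{0.45(12v)^2-0.55(3.5v)^2}{v}\ge58v .
\]
These sides contribute at most $70v\,e^{-58v}$ in modulus.

Let $k_1=\xi_++\frac12$. Both $k_1-1$ and $k_1$ lie in $[y_0+10v,y_0+18v]$, where
$U'\ge9$. Thus $b_{k_1}\le b_{k_1-1}/2$. Also $b_{k_1}\le e^{-58v}$ by
\eqref{eq:Taylor}. Log-concavity gives $b_{k_1+j}\le2^{-j}e^{-58v}$ for $j\ge0$,
and $|\ell(k_1+j)|\le10+2j$ because $1/h\le2$. The terms with $k>\xi_+$ therefore
have total modulus at most $24e^{-58v}$. The same bound holds for $k<\xi_-$. Since
$48\le192v$, we obtain
\begin{equation}\label{eq:error}
\sum_k(-1)^k\ell(k)b_k\ge2\Re J-262v\,e^{-58v}.
\end{equation}

\smallskip\noindent\emph{The main term.}
On the top side write $y=y_*+t$. The real variable $t$ runs over an interval $I$
containing $[-11v,11v]$. By \eqref{eq:Taylor} at $y_*$ and the choice of $\ell$,
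\[
J=|\Xi|\int_I\frac{1+\beta t}{1-\omega(t)}\,e^{\psi(t)}\dd t,
\]
where $|\beta|\le1/h$, $|\omega(t)|=e^{-2\pi h}\le0.013$, and
$|\psi(t)+t^2/(2v)|\le t^2/(20v)$. Put $G=\sqrt{2\pi v}$, so that $G>1.25$. Then
\begin{align*}
\int_Ie^{-t^2/(2v)}\dd t&\ge(1-e^{-121v/2})\,G\ge0.99\,G,\\
\int_I\bigl|e^{\psi(t)}-e^{-t^2/(2v)}\bigr|\dd t
&\le\int_\R\bigl(e^{-0.45t^2/v}-e^{-t^2/(2v)}\bigr)\dd t\le0.06\,G,\\
\int_I\Bigl|\frac{1+\beta t}{1-\omega(t)}-1\Bigr|\,|e^{\psi(t)}|\dd t
&\le\frac1{0.987}\Bigl(\frac v{0.45h}+\frac{0.013\,G}{\sqrt{0.9}}\Bigr)\le0.67\,G .
\end{align*}
Hence $\Re J\ge|\Xi|G/4$. By \eqref{eq:Xi} and \eqref{eq:error},
\[
\sum_k(-1)^k\ell(k)b_k\ge e^{-6v}\bigl(0.62-262v\,e^{-52v}\bigr)>0,
\]
because $262v\,e^{-52v}\le65.5\,e^{-13}$ for $v\ge1/4$.
\end{proof}

\subsection{Real-rootedness of
\texorpdfstring{$f^{[p]}(x)$}{f[p](x)}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, it suffices to find an $\ell$ with $S_\ell(f)\ne0$
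for each normalized $f$. If $\sigma^2\le p/4$, Proposition~\ref{prop:small}
provides one.

Otherwise $\sigma^2>p/4\ge45^2$. Take $W$ and $y_0$ from Proposition~\ref{prop:N},
and put
\[
v=\frac{\sigma^2}p,\qquad U(y)=p\bigl(W(y)-W(y_0)\bigr),\qquad
b_k=\Bigl(\frac{a_k}{N(y_0)}\Bigr)^p .
\]
Then $v>1/4$ and $20v\le\sigma^2/405$. The disc $|y-y_0|\le20v$ therefore lies in
the interior of the disc $|y-\mu|\le\sigma^2/200$. On it, $vU''=\sigma^2W''$
satisfies \eqref{eq:W}. At its integer points $W$ is real and
$e^{-W(k)}=N(k)=a_k$, so $b_k=e^{-U(k)}$. The sequence $(b_k)$ is log-concave with
no internal zeros. Proposition~\ref{prop:residue} now gives an $\ell$ with
$S_\ell(f)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entire}]
Let $f_n=\sum_ka_{n,k}x^k$ be the approximating polynomials. For each $R>0$ there
is a constant $C_R$ with $a_{n,k}\le C_RR^{-k}$ for all $n$ and $k$. Hence
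$f_n^{[p]}$ converges locally uniformly to $\sum_ka_k^px^k$, and
Theorem~\ref{thm:main} applies to each $f_n$. For the last assertion take
$f_n=(1+x/n)^n$ and use Hurwitz's theorem.
\end{proof}

\subsection{Exponents smaller than two}

The obstruction for $1<p<2$ is the branch point of $\Gamma(1+y)^{-p}$ at $y=-1$.
The asymptotic analysis of $E_p$ is classical (see \cite[Chapter~8]{Olver}), and we
include the short argument that we need.

\begin{lemma}\label{lem:LeRoy}
For $1<p<2$, the function $E_p(x)$ has nonreal zeros.
\end{lemma}

\begin{proof}
The entire function $E_p$ has the non-integer order $1/p$, so it has infinitely
many zeros. None lies in $[0,\infty)$. It suffices to show that $E_p(-x)<0$ for
all large $x>0$.

On $\C\setminus[1,\infty)$, consider the meromorphic function
\[
\Psi(s)=\frac{\pi}{\sin\pi s}\,\Gamma(1-s)^{-p}=(1-s)^{p-1}\chi(s),
\qquad\chi(s)=\Gamma(s)\Gamma(2-s)^{1-p},
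\]
with the branches that are positive on $(0,1)$. Since $p<2$, Stirling's formula
shows that $\Psi(s)x^{-s}$ decays exponentially in vertical strips, and also on the
arcs $|s|=k+\frac12$, $\Re s\le\frac12$, as the integer $k$ tends to infinity.
Summing the residues at $s=0,-1,-2,\dots$ gives
\[
E_p(-x)=\frac1{2\pi\ii}\int_{\frac12-\ii\infty}^{\frac12+\ii\infty}\Psi(s)x^{-s}\dd s .
\]
Move the contour to the line $\Re s=3/2$, leaving a loop around the segment
$[1,3/2]$. On the upper and lower sides of this segment,
$(1-s)^{p-1}=e^{\mp\ii\pi(p-1)}(s-1)^{p-1}$. Thus
\[
E_p(-x)=\frac{\sin\pi p}{\pi}\int_1^{3/2}(s-1)^{p-1}\chi(s)x^{-s}\dd s+O(x^{-3/2}).
\]
The function $\chi$ is positive on $[1,3/2]$, so for $x\ge1$ the integral is at
least a positive constant times $x^{-5/4}$. Since $\sin\pi p<0$, the claim follows.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:small}]
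If $\sum_k\binom nk^px^k$ is real-rooted and $n\ge2$, Newton's inequality for its
first three coefficients reads $\bigl(2n/(n-1)\bigr)^p\ge2n/(n-1)$. This fails for
$p<1$. If $1<p<2$, the polynomials $\sum_k\binom nk^p(x/n^p)^k$ converge locally
uniformly to $E_p(x)$. By Lemma~\ref{lem:LeRoy} and Hurwitz's theorem, they have
nonreal zeros for all large $n$.
\end{proof}

\section{Strict interlacing and Hurwitz stability}\label{sec:interlacing}

Throughout Sections~\ref{sec:argument} and~\ref{sec:strict}, $p-1$ is admissible.
By Theorem~\ref{thm:Malo}, so is $p$. Let $\HH$ be the open upper half-plane. For a
real-rooted $F$ with nonnegative coefficients, $\arg F(z)$ denotes the continuous
branch on $\HH\cup(0,\infty)$ that vanishes on $(0,\infty)$. It is the sum of
$\arg(z-\xi)$ over the zeros $\xi$ of $F$.

\subsection{Monotonicity of the argument}\label{sec:argument}

\begin{lemma}\label{lem:argument}
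Let $u=\sum_ku_kx^k$ and $w=\sum_kw_kx^k$ have nonnegative coefficients, with
$u_0w_1>u_1w_0$. Suppose that every nonzero real linear combination of $u$ and $w$
is real-rooted. Then
\[
\arg u^{[p]}(z)\le\arg w^{[p]}(z)\qquad(z\in\HH).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$, put $h_t=(1-t)u+tw$ and $F_t=h_t^{[p]}$. Each $F_t$ is real-rooted,
so $F_t(z)$ is continuous and nonzero for $(t,z)\in[0,1]\times(\HH\cup(0,\infty))$.
Hence $\arg F_t(z)$ is continuous in $t$. It suffices to prove that its derivative
is positive for $0<t<1$ and $z\in\HH$.

Fix $t\in(0,1)$, and put $H=h_t^{[p-1]}=\sum_kH_kx^k$. This polynomial is
real-rooted, and $H_0,H_1>0$ because $u_0,w_1>0$. Both $F_t$ and its derivative in
$t$ are images of $H$ under Euler operators:
\[
F_t=H*h_t,\qquad\frac{\partial F_t}{\partial t}=p\,H*(w-u).
\]
Consequently,
\[
\frac{\partial}{\partial t}\arg F_t(z)=p\Im R(z),\qquad
R=\frac{H*(w-u)}{H*h_t}.
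\]
A direct calculation gives
\[
R'(0)=\frac{H_1}{H_0}\cdot\frac{u_0w_1-u_1w_0}{h_t(0)^2}>0 .
\]
Thus $R$ is nonconstant, and $\Im R>0$ at some points of $\HH$ near the origin.
For real $c$, the polynomial $H*(w-u-ch_t)$ is not identically zero, since $R$ is
nonconstant. By Theorem~\ref{thm:Malo}, it is real-rooted. Hence $R$ takes no real
value on $\HH$, and $\Im R>0$ throughout $\HH$.
\end{proof}

\subsection{Strict interlacing of
\texorpdfstring{$f^{[p]}(x)$ and $g^{[p]}(x)$}{f[p](x) and g[p](x)}}
\label{sec:strict}

Applying Lemma~\ref{lem:argument} twice bounds the argument of $g^{[p]}/f^{[p]}$
from both sides.

\begin{proof}[Proof of Theorem~\ref{thm:interlacing}(i)]
Let $\alpha_j$ and $\beta_j$ be the zeros of $f$ and $g$ in decreasing order. Since
$f\prec g$ and all the zeros are negative,
\[
\frac{g'(0)}{g(0)}=\sum_j\frac1{|\beta_j|}>\sum_j\frac1{|\alpha_j|}=\frac{f'(0)}{f(0)}.
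\]
Together with Theorem~\ref{thm:HKO}, this shows that $(u,w)=(f,g)$ satisfies the
hypotheses of Lemma~\ref{lem:argument}. So does $(u,w)=(g,xf)$, because $g\prec xf$
and $g(0)f(0)>0$. Since $(xf)^{[p]}=xf^{[p]}$, we obtain
\[
0\le\arg g^{[p]}(z)-\arg f^{[p]}(z)\le\arg z\qquad(z\in\HH).
\]
Let $z$ tend to a point $x<0$ at which neither $f^{[p]}$ nor $g^{[p]}$ vanishes. Each
argument tends to $\pi$ times the number of zeros in $(x,0)$. The number of zeros of
$g^{[p]}$ in $(x,0)$ thus exceeds that of $f^{[p]}$ by $0$ or $1$. This means that
$f^{[p]}\preccurlyeq g^{[p]}$.

To obtain strictness, note that $f(x)\prec g(rx)$ for all $r$ close to $1$. By what
has just been proved, $f^{[p]}(x)\preccurlyeq g^{[p]}(r^px)$ for these $r$. If
$\alpha_j'$ and $\beta_j'$ are the zeros of $f^{[p]}$ and $g^{[p]}$ in decreasing
order, then
\[
r^{-p}\beta_1'\ge\alpha_1'\ge r^{-p}\beta_2'\ge\alpha_2'\ge\cdots .
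\]
The $\beta_j'$ are nonzero, and these inequalities hold for $r$ on both sides of $1$.
They are therefore strict at $r=1$.
\end{proof}

\subsection{Hurwitz stability of
\texorpdfstring{$h^{[p]}(x)$}{h[p](x)}}

\begin{proof}[Proof of Theorem~\ref{thm:interlacing}(ii)]
The assertion is clear in degree at most one. Otherwise write
$h(x)=g(x^2)+xf(x^2)$. Theorem~\ref{thm:HB} gives $f\prec g$, and part~(i) gives
$f^{[p]}\prec g^{[p]}$. Since $h^{[p]}(x)=g^{[p]}(x^2)+xf^{[p]}(x^2)$, a second
application of Theorem~\ref{thm:HB} shows that $h^{[p]}$ is Hurwitz stable.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:small}]
Let $0<p<2$ and $p\ne1$. By the first assertion, a small perturbation of $(1+x)^n$
for large $n$ gives a polynomial $g$ with positive coefficients and simple negative
zeros such that $g^{[p]}$ has nonreal zeros. By Rolle's theorem $g'\prec g$, so
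$h(x)=g(x^2)+xg'(x^2)$ is Hurwitz stable. The even part of $h^{[p]}$ is
$g^{[p]}(x^2)$. By Theorem~\ref{thm:HB}, $h^{[p]}$ is not Hurwitz stable.
\end{proof}

\begin{remark}
Let $p_*$ be the infimum of the numbers $P$ such that every real $p\ge P$ is
admissible. Theorems~\ref{thm:main} and~\ref{thm:small} give $2\le p_*\le8100$. We
expect that $p_*=2$, but we have no proof. By Theorem~\ref{thm:Malo}, it would be
enough to treat $2<p<3$.
\end{remark}

\end{document}
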